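\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Iin}{I_{\rm in}}
\newcommand{\Iout}{I_{\rm out}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Full spatial asymptotics]{Full spatial asymptotics, uniformly in time,
for the parabolic Anderson model with rough Gaussian noise}
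\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve the one-dimensional parabolic Anderson model with a noise that is
white in time and fractional in space, with $H\in(\frac14,\frac12)$. Chen, Hu,
Nualart and Tindel found the leading order of $\log\max_{|x|\le R}u(t,x)$. We
identify all the terms that do not tend to zero. For fixed $t$ they are a
constant and at most four powers of $\log R$. With more powers, the expansion
holds almost surely for all
$t\in[(\log R)^{\delta-1/H},(\log R)^{1-\delta}]$ at once.
\end{abstract}

\maketitle

\section{Introduction}

We study the high peaks in space of the solution to
\begin{equation}\label{pam}
\frac{\partial u}{\partial t}=\frac12\frac{\partial^2u}{\partial x^2}+u\,\dot W,
\qquad u(0,\cdot)=1,\qquad t\ge0,\ x\in\R .
\end{equation}
Here $W$ is a Brownian motion in time and a fractional Brownian motion in space,
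with Hurst parameter $H\in(\frac14,\frac12)$. Equation \eqref{pam} has a unique
mild It\^o solution, which is continuous and nonnegative \cite{BJQ,HHLNT}. Put
$c_H=\frac1{2\pi}\Gamma(2H+1)\sin(\pi H)$. From now on $\Gamma$ denotes the Fourier
multiplier $2\pi c_H|\xi|^{1-2H}$, which is the spatial covariance of $\dot W$.
We write $\|f\|_\cH^2=\la f,\Gamma f\ra$ and
\begin{equation}\label{e0}
\cJ(f)=\tfrac12\|f^2\|_\cH^2-\tfrac12\|f'\|_2^2,\qquad
e_0=\sup\{\cJ(f):\|f\|_2=1\}.
\end{equation}

For white noise and for nonnegative covariances, the order of magnitude of
$\log\max_{|x|\le R}u(t,x)$ was found in \cite{CJK,CJKS}, and the exact constant
in \cite{Ch2}. The rough case is the main theorem of Chen, Hu, Nualart and Tindel
\cite{CHNT}. In our notation it says that, for fixed $t>0$, almost surely
\begin{equation}\label{old}
\log\max_{|x|\le R}u(t,x)=(1+o(1))\Big(1+\frac1H\Big)e_0\,t\,q^{1/H},
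\qquad q=\Big(\frac{H\log R}{e_0t}\Big)^{\frac H{1+H}} .
\end{equation}
(The constant $\mathcal E$ of \cite{CHNT} satisfies
$e_0=(c_H/2)^{1/H}\mathcal E$.) Later work treats other initial data and noises
correlated in time \cite{HL,Ly}, and the spatial minimum for white noise
\cite{Pu}. These results concern the leading order at a fixed time. A two-term
expansion has recently been proved for the maximum of super-Brownian motion
\cite{Ho}. We know of no published refinement of \eqref{old}.

Our main result determines the maximum itself up to a factor $1+o(1)$, uniformly
in time.

\begin{theorem}\label{main}
Let $\frac14<H<\frac12$ and let $q=q(t,R)$ be as in \eqref{old}. The constants
$\kappa,a_0,a_1,\dots$ defined below, which depend only on $H$, have the following
properties.

\noindent{\rm(i)} For each $t>0$, almost surely,
\[
\lim_{R\to\infty}\exp\Big(-t\sum_{j=0}^3a_jq^{\frac1H-j}\Big)
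\max_{|x|\le R}u(t,x)=e^\kappa .
\]
{\rm(ii)} Let $\delta\in(0,1)$ and let $N\ge(1+H)/(\delta H)$ be an integer.
Almost surely,
\[
\lim_{R\to\infty}\ \sup_{(\log R)^{\delta-1/H}\le t\le(\log R)^{1-\delta}}
\Big|\log\max_{|x|\le R}u(t,x)-t\sum_{j<N}a_jq^{\frac1H-j}-\kappa\Big|=0 .
\]
\end{theorem}

For fixed $t$, the $j$th term is a multiple of $(\log R)^{(1-jH)/(1+H)}$. The term
$j=3$ is thus needed only for $H\le\frac13$, and (i) follows from (ii). The time
exponents in (ii) are the natural ones: $tq^{1/H}$ stays bounded if
$t\asymp(\log R)^{-1/H}$, and $q$ stays bounded if $t\asymp\log R$.

Theorem \ref{main} rests on an expansion of the moments of \emph{real} order.

\begin{theorem}\label{mom}
There are constants $e_1,e_2,\dots$ such that, for every $N\ge2$,
\[
\log\|u(t,0)\|_{L^p}=t\sum_{j<N}e_jp^{\frac1H-j}+\kappa+o(1)
\]
whenever $p\to\infty$ through real values, $tp^{1/H}\to\infty$ and
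$tp^{1/H-N}\to0$.
\end{theorem}

The constants are as follows. We prove that \eqref{e0} has a unique maximizer $g$
up to sign and translation. Each $e_j$ is obtained from $g$ by the finite
recursion in Lemma \ref{local}. In particular $e_1=\frac12\Tr(PK)-e_0/H$, where
$P$ and $K$ are explicit operators defined in Section \ref{var}. The $a_j$ are the
Taylor coefficients at $\eta=0$ of the minimum, over $x$ near $1$, of
$e_0/(Hx)+\sum_{j<N}e_j\eta^jx^{1/H-j}$, for any $N>j$. Thus
\begin{gather*}
a_0=\Big(1+\frac1H\Big)e_0,\qquad a_1=e_1,\qquad
a_2=e_2-\frac{(1-H)^2e_1^2}{2(1+H)e_0},\\
a_3=e_3-\frac{(1-H)(1-2H)e_1e_2}{(1+H)e_0}+\frac{(1-H)^4e_1^3}{3(1+H)^2e_0^2}.
\end{gather*}
Finally, let $y^v$ solve $\partial_ty=\frac12y''+y\,\Gamma v_t$ with
$y_0=\delta_0$. Then
\begin{equation}\label{kappa}
\kappa=\lim_{T\to\infty}\Big[\sup_v\Big\{\log\int_\R y^v_T\,dx
-\frac12\int_0^T\|v_t\|_\cH^2dt\Big\}-e_0T\Big].
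\end{equation}

As in \cite{Ch2,CHNT}, the proof has two parts.

\noindent\textit{(i) Moments.}
Integer moments are too widely spaced for the precision we need, so we do not use
their Feynman--Kac formula. After rescaling, the noise has intensity $1/p$ and
acts for a time $tp^{1/H}$. Near $g$ we construct sub- and supersolutions for the
$p$th moment, to any order in $1/p$. This is a small noise expansion in the spirit
of Fleming \cite{Fl}, in infinite dimension. Far from $g$ we use a smoothed $L^2$
norm as a supersolution. The two ends of the time interval produce $\kappa$. The
series is analogous to the Bogoliubov expansion for mean-field bosons
\cite{BPS,BS}, although we use no many-body result. It requires $g$ to be unique
and nondegenerate. We prove this with Ginibre's inequality \cite{Gi} and the
Fourier rearrangement of \cite{LS}.

\noindent\textit{(ii) Spatial behavior.}
We pass from moments to tails by Ehrhard's inequality \cite{Eh}. Its use for convex
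functionals follows \cite{PV}; see \cite{LX} for polymers. The localization of
\cite{CJKS,CHNT} has too long a range for our purpose. We replace it by one whose
range is a power of $\log R$.

We do not resolve the final $o(1)$. One expects Gumbel fluctuations of size $1/q$,
and an explicit centering on that scale would need one more order in the analysis
of $\kappa$. We also do not determine the signs of the $a_j$ for $j\ge1$.

Section \ref{pre} sets up the equation and Section \ref{var} studies \eqref{e0}.
Theorem \ref{mom} is proved in Section \ref{moments} and Theorem \ref{main} in
Section \ref{space}. The appendix contains a product estimate.

\section{The stochastic heat equation in a Sobolev space}\label{pre}

\subsection{The noise}
Let $s=\frac12-H\in(0,\frac14)$. We regard $W$ as a cylindrical Brownian motion on
the Hilbert space $\cH$ with norm $\|\cdot\|_\cH$. We write $\HH^r$ for the Sobolev
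spaces on $\R$, $\|\cdot\|_2$ for the norm of $L^2(\R)$ and $\|\cdot\|_{L^p}$ for
that of $L^p(\Omega)$. Set
\[
X=\HH^{-3/4},\qquad \cV=\HH^{1/4},
\]
and note that $\delta_x\in X$. We use the standard product estimate
\begin{equation}\label{prod}
\|f_1f_2\|_\cH\le C\|f_1\|_{\HH^s}\|f_2\|_{\HH^{5/8}} .
\end{equation}
The operator $B(f)h=f\,\Gamma h$ is Hilbert--Schmidt from $\cH$ to $X$, because
\begin{equation}\label{HS}
\|B(f)\|_{\rm HS}^2
=C\iint\frac{|\eta|^{2s}|\hat f(\xi+\eta)|^2}{(1+\xi^2)^{3/4}}\,d\eta\,d\xi
\le C\|f\|_{\HH^s}^2 .
\end{equation}
The last step uses $s<\frac14$.

\subsection{Scaling and time reversal}
Throughout, $p\ge2$ and $\ep=1/p$. Consider
\begin{equation}\label{Z}
dZ_t=\tfrac12Z_t''\,dt+\sqrt\ep\,B(Z_t)\,dW_t,\qquad
\cM_t(Z_0)=\sqrt\ep\int_0^t\la Z_r,dW_r\ra .
\end{equation}
By \eqref{HS} and interpolation,
$\|B(f)\|_{\rm HS}^2\le\eta\|f\|_\cV^2+C_\eta\|f\|_X^2$ for every $\eta>0$. The
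variational theory \cite[Chapters 4 and 5]{LR} therefore gives, for each
$Z_0\in X$, a unique solution in $C([0,T];X)\cap L^2(0,T;\cV)$. It is linear in
$Z_0$ and strong Markov, all moments of $\sup_{t\le T}\|Z_t\|_X$ are finite, and
$\E\int_0^T\|Z_t\|_\cV^2dt\le C_T\|Z_0\|_X^2$.

Let $u^\ep$ solve \eqref{pam} with noise $\sqrt\ep\,\dot W$. By self-similarity,
$u^\ep$ has the law of the field $u(\ep^{1/H}t,\ep^{1/(2H)}x)$. Comparing the chaos
expansions obtained by iterating the two mild equations gives
\begin{equation}\label{dual}
u^\ep(T,x)=1+\cM_T(\delta_x),
\end{equation}
where the right side is driven by the noise reversed at time $T$.

For a Hilbert-valued $F\in L^2(\Omega)$, let $F^\ep$ be obtained by multiplying its
$n$th chaos by $\ep^{n/2}$. Both $Z_t$ and $\cM_t$ are of this form. For
$v\in L^2(\R_+;\cH)$ with norm $\|v\|$, put
\[
\mathcal X_v=\exp\big(W(v)/\sqrt\ep-\|v\|^2/(2\ep)\big),\qquad
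\widetilde F(v)=\E[F^\ep\mathcal X_v].
\]
The function $\widetilde F$ does not depend on $\ep$. The first assertion below is
the hypercontractive bound used for real moments in \cite{Le}.

\begin{lemma}\label{fixed}
We have $\|F^\ep\|_{L^p}\le\|F\|_{L^2}$ and
$\lim_{\ep\to0}\|F^\ep\|_{L^p}=\sup_ve^{-\|v\|^2/2}\|\widetilde F(v)\|$.
\end{lemma}

\begin{proof}
The bound is Nelson's inequality, since $\ep(p-1)\le1$. It extends to Hilbert
values by Mehler's formula. The supremum is a seminorm in $F$, and it is also at
most $\|F\|_{L^2}$, by Cauchy--Schwarz. We may therefore assume that $F$ is a
polynomial in a standard Gaussian vector $\xi\in\R^n$. Then
$F^\ep=F_\ep(\sqrt\ep\,\xi)$, where the polynomials $F_\ep$ converge to
$\widetilde F$. Hence
$\|F^\ep\|_{L^p}^p=(2\pi\ep)^{-n/2}\int(\|F_\ep(v)\|e^{-|v|^2/2})^pdv$, and the claim
follows.
\end{proof}

By density, we restrict such suprema to bounded $\HH^1$-valued $v$, for which
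$\Gamma v$ is a bounded potential. By Girsanov's theorem,
$\widetilde Z_t(v)=y_t^v(Z_0)$ solves $\partial_ty=\frac12y''+y\,\Gamma v_t$ with
$y_0=Z_0$. If $Z_0$ has finite mass, then
$\widetilde\cM_t(v)=\int y^v_t-\int Z_0$.

\section{The variational problem and its linearization}\label{var}

\subsection{Uniqueness of the maximizer}
Write $g_a=g(\cdot+a)$, and let $Q$ be the orthogonal projection of $L^2(\R)$ onto
$g^\perp$.

\begin{proposition}\label{hartree}
We have $e_0>0$, and the maximizers of \eqref{e0} are the functions $\pm g_a$ for
a single even $g>0$. This function lies in every $\HH^r$, decays exponentially, and
satisfies $\|g^2\|_\cH^2=2e_0/H$. Let
\[
\mu=e_0+\tfrac12\|g^2\|_\cH^2,\qquad L=\mu-\tfrac12\partial_x^2-\Gamma(g^2),\qquad
K=Q\,g\,\Gamma\,g\,Q ,
\]
where in $K$ the letter $g$ stands for multiplication by $g$. Then $Lg=0$. On
$g^\perp$ we have $L\ge c>0$ and $L-2K\ge0$, and the kernel of $L-2K$ is $\R g'$.
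Finally, let $d(h)$ be the minimum of $1$ and the $\HH^1$ distance from $h$ to
$\{\pm g_a\}$. Then
\begin{equation}\label{coer}
\cJ(h)\le e_0-c\,d(h)^2\|h\|_{\HH^1}^2\qquad\text{whenever }\|h\|_2=1 .
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1: Compactness.} For $\|f\|_2=1$ we have
\begin{equation}\label{GN}
\|f^2\|_\cH\le C\|f\|_\infty\|f'\|_2^s\le C\|f'\|_2^{1/2+s}.
\end{equation}
Under $f\mapsto\theta^{1/2}f(\theta\,\cdot)$ the two terms of $\cJ$ are multiplied
by $\theta^{2-2H}$ and $\theta^2$. It follows that $0<e_0<\infty$, that
$\sup\{\cJ(f):\|f\|_2^2=m\}=m^{1+1/H}e_0$, and that every maximizer satisfies
$\|g^2\|_\cH^2=2e_0/H$.

By \eqref{GN}, a maximizing sequence $f_n$ is bounded in $\HH^1$ and
$\|f_n\|_\infty$ is bounded below. After translation and extraction,
$f_n=f+r_n$ with $f\ne0$ and $r_n\rightharpoonup0$ in $\HH^1$. Then $fr_n\to0$ and
$r_n^2\rightharpoonup0$ in $\cH$. With $m=\|f\|_2^2$ we obtain
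\[
e_0=\cJ(f)+\cJ(r_n)+o(1)\le\big(m^{1+1/H}+(1-m)^{1+1/H}\big)e_0+o(1).
\]
Hence $m=1$ and $r_n\to0$ in $\HH^1$.

A maximizer $g$ solves $Lg=0$, where the potential $\Gamma(g^2)\in\HH^{1-2s}$ is
continuous and vanishes at infinity. Smoothness and exponential decay follow. Since
$|g|$ solves the same differential equation, $g$ has no zero. So $g$ is the ground
state of $L$, and $L\ge c>0$ on $g^\perp$. For $\|f\|_2=1$,
\begin{equation}\label{expand}
\cJ(f)=e_0-\la f,Lf\ra+\tfrac12\|f^2-g^2\|_\cH^2 .
\end{equation}
Expanding at $f=g$ shows that $L-2K\ge0$ on $g^\perp$.

\textit{Step 2: Fourier positivity.} Let $g>0$ be a maximizer and let $g^\sharp$
have Fourier transform $|\hat g|$. Since $|\hat g*\hat g|\le|\hat g|*|\hat g|$, the
function $g^\sharp$ is a maximizer and equality holds everywhere. The equation of
$g^\sharp$ reads
\[
(\mu+\tfrac12\xi^2)|\hat g|=C\big(|\xi|^{2s}(|\hat g|*|\hat g|)\big)*|\hat g| .
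\]
If $|\hat g|>0$ on $(-a,a)$, it follows that $|\hat g|>0$ on $(-3a,3a)$. Thus
$\hat g=|\hat g|e^{i\theta}$ with $|\hat g|>0$ everywhere, $\theta$ continuous and
$\theta(0)=0$. The equality gives $\theta(\eta)+\theta(\xi-\eta)=\theta(\xi)$, so
$\theta$ is linear. After a translation, $g$ is even and $\hat g>0$.

\textit{Step 3: Ginibre's inequality.} Let $\mathcal C$ be the cone of even
$h\in\cH$ with $\hat h\ge0$ and $|\xi|^{2s}\hat h\in L^1$. For $h\in\mathcal C$ let
$\lambda(h)$ be the top of the spectrum of $\frac12\partial_x^2+\Gamma h$. With
$\beta$ a Brownian motion,
$\lambda(h)=\lim_TT^{-1}\log\E\exp\int_0^T\Gamma h(\beta_t)dt$; see
\cite[Theorem 4.1.6]{Ch1}. We claim that
\begin{equation}\label{gin}
\lambda(h+h_1+h_2)+\lambda(h)\ge\lambda(h+h_1)+\lambda(h+h_2),
\qquad h,h_1,h_2\in\mathcal C .
\end{equation}
It suffices to show that $\int_0^T\Gamma h_1(\beta)$ and $\int_0^T\Gamma h_2(\beta)$
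have nonnegative covariance under the weight $\exp\int_0^T\Gamma h(\beta)$, for
every $h\in\mathcal C$. Write this covariance with two independent copies
$\beta,\tilde\beta$, and let $\beta_\pm=(\beta\pm\tilde\beta)/2$, which are i.i.d.
Each potential is a positive mixture of cosines, and
\[
\cos\xi\beta+\cos\xi\tilde\beta=2\cos\xi\beta_+\cos\xi\beta_-,\qquad
\cos\xi\beta-\cos\xi\tilde\beta=-2\sin\xi\beta_+\sin\xi\beta_- .
\]
Expanding the exponential writes the covariance as a positive mixture of terms
$\E[F(\beta_+)F(\beta_-)]=(\E F(\beta_+))^2$. This proves \eqref{gin}.

\textit{Step 4: Uniqueness.} For $h\in\mathcal C$,
\[
\lambda(h)-\tfrac12\|h\|_\cH^2
=\sup_{\|f\|_2=1}\{\cJ(f)-\tfrac12\|f^2-h\|_\cH^2\}\le e_0 .
\]
By Step 1, equality forces $\|h\|_\cH^2=2e_0/H$. Take two maximizers with positive
Fourier transforms. Their squares $h_1,h_2\in\mathcal C$ give equality. Let
$h_\vee,h_\wedge$ have Fourier transforms $\max(\hat h_1,\hat h_2)$ and
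$\min(\hat h_1,\hat h_2)$. Then
$\|h_\vee\|_\cH^2+\|h_\wedge\|_\cH^2=\|h_1\|_\cH^2+\|h_2\|_\cH^2$, so by \eqref{gin}
the function $h_\vee$ also gives equality. It therefore has the same norm as $h_1$
and $h_2$, which forces $h_1=h_2$.

\textit{Step 5: The even kernel.} The operator $\Pi=2g\,L^{-1}Q\,g\,\Gamma$ is
self-adjoint on $\cH$, and $0\le\Pi\le1$ because $2K\le L$. By second order
perturbation theory, it is the Hessian of $\lambda$ at $g^2$. By \eqref{gin} and
density, $\la h_1,\Pi h_2\ra_\cH\ge0$ for even $h_i$ with $\hat h_i\ge0$.

Let $\phi\perp g$ be even with $(L-2K)\phi=0$. Then $h=g\phi$ satisfies $\Pi h=h$.
Moreover $\la h^\sharp,\Pi h^\sharp\ra_\cH\ge\la h,\Pi h\ra_\cH=\|h^\sharp\|_\cH^2$,
so $\Pi h^\sharp=h^\sharp$. On the other hand, $f=\theta^{1/2}g(\theta\,\cdot)$
solves $\frac12f''+\theta^{2H}f\,\Gamma(f^2)=\theta^2\mu f$. Differentiating at
$\theta=1$ gives, with $\dot g=\frac12g+xg'$,
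\[
(1-\Pi)(2Hg^2+2g\dot g)=2Hg^2 .
\]
Hence $\la h^\sharp,g^2\ra_\cH=0$. Since $\widehat{g^2}>0$, we get $\phi=0$.

\textit{Step 6: The odd kernel.} For odd $\phi\in\HH^1$ write
$\hat\phi=i\hat g\psi$, with $\psi$ real and odd. On the hyperplane
$\xi_1+\dots+\xi_4=0$, let $\nu$ have density
$(2\pi)^{-2}c_H|\xi_1+\xi_2|^{2s}\prod_j\hat g(\xi_j)$, and put
$\psi_j=\psi(\xi_j)$. Since $Lg=0$, we have
$\la\phi,(\mu-\frac12\partial_x^2)\phi\ra=\int\psi_1^2d\nu$. Also
$\la\phi^2,g^2\ra_\cH=-\int\psi_1\psi_2\,d\nu$ and
$\|g\phi\|_\cH^2=-\int\psi_1\psi_3\,d\nu$. By the symmetries of $\nu$,
\[
\la\phi,(L-2K)\phi\ra=\tfrac14\int(\psi_1+\psi_2+\psi_3+\psi_4)^2d\nu .
\]
If $\phi$ is in the kernel, its equation shows that $\hat\phi$ is continuous. Then
$\psi$ is continuous and additive, hence linear, and $\phi\in\R g'$. Conversely
$g'$ is in the kernel.

\textit{Step 7: Coercivity.} As $K$ is compact relative to $L$, the form of $L-2K$
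dominates $c\|\phi\|_{\HH^1}^2$ on $\{g,g'\}^\perp$. If $d(h)$ is small, choose the
sign and translation that minimize $\|h-g\|_2$. Then
$h=(1-\|\phi\|_2^2)^{1/2}g+\phi$ with $\phi\perp g,g'$, and \eqref{expand} gives
\eqref{coer}. In the other cases \eqref{coer} follows from Step 1 and \eqref{GN}.
\end{proof}

\subsection{A Riccati equation}
In this subsection all spaces and operators are restricted to $g^\perp$. We write
$X_0$ for the restriction of $X$. The norm $\|L^{r/2}\phi\|_2$ is equivalent to that
of $\HH^r$, and $K$ maps $\HH^r$ to $\HH^{r-2s}$. Define
\[
D=(L^2-2L^{1/2}KL^{1/2})^{1/2},\qquad G=L^{-1/2}DL^{-1/2},\qquad
P=(1-G)(1+G)^{-1}.
\]
Here $D$ is the Bogoliubov operator of $g$. Since $0\le D^2\le L^2$, we have
$0\le G\le1$. Moreover $GLG=L-2K$ as forms on $\HH^1$, and $Gg'=0$. Put
\[
b(\phi)=-\la g',\phi\ra,\qquad A\phi=-L\phi+K(1+P)\phi+b(\phi)g' .
\]

\begin{lemma}\label{ricc}
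{\rm(i)} $P$ maps $X_0$ boundedly into $\HH^{3/4}$, $Pg'=g'$, and
\begin{equation}\label{riccati}
\la P\phi,L\phi\ra=\tfrac12\|g(1+P)\phi\|_\cH^2,\qquad\phi\in\HH^1 .
\end{equation}
{\rm(ii)} $A$ generates an exponentially stable analytic semigroup on $X_0$. For
some $c>0$,
\[
\int_0^\infty e^{ct}\|e^{tA}\phi\|_\cV^2dt\le C\|\phi\|_X^2,\qquad
Y(\phi):=\int_0^\infty\|e^{tA}\phi\|_\cV^2dt\ge c\|\phi\|_X^2 .
\]
\end{lemma}

\begin{proof}
(i) The integral formula for the square root and the resolvent identity give
\[
L^{1/2}(1-G)L^{1/4}
=\frac4\pi\int_0^\infty y^2(D^2+y^2)^{-1}L^{1/2}K(L^2+y^2)^{-1}L^{1/4}\,dy .
\]
The integrand has norm at most $C(1+y)^{s-5/4}$, which is integrable. So $1-G$ maps
$\HH^{-1/2}$ to $\HH^1$. By duality and interpolation it maps $\HH^{-1}$ to
$\HH^{1/2}$ and $\HH^{-3/4}$ to $\HH^{3/4}$. The same holds for
$P=\frac12(1-G)+\frac12(1-G)(1+G)^{-1}(1-G)$. In particular $G$ and
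$(1+G)^{-1}=\frac12(1+P)$ are bounded on $\HH^{\pm1}$. With $\phi=(1+G)\psi$,
\[
\la P\phi,L\phi\ra=\la\psi,L\psi\ra-\la G\psi,LG\psi\ra=2\la\psi,K\psi\ra ,
\]
which is \eqref{riccati}.

(ii) The operator $A$ is a relatively compact perturbation of $-L$. It thus
generates an analytic semigroup, and for stability we need only exclude eigenvalues
$\zeta$ with $\operatorname{Re}\zeta\ge0$. Writing $\phi=(1+G)\psi$ and using
$GLG=L-2K$, the equation $A\phi=\zeta\phi$ becomes
$-LG\psi+b(\phi)g'=\zeta\psi$. Pairing with $G\bar\psi$ gives
$-\la G\bar\psi,LG\psi\ra=\zeta\la G\bar\psi,\psi\ra$, so $G\psi=0$. Then
$(L-2K)\psi=0$, and $\phi$ is a multiple of $g'$. Since $Ag'=-\|g'\|_2^2g'$, we
conclude that $\phi=0$. The two estimates follow from stability and
\[
-C\|\phi\|_\cV^2\le2\la\phi,A\phi\ra_X\le-\tfrac12\|\phi\|_\cV^2+C\|\phi\|_X^2.
\qedhere
\]
\end{proof}

\section{Expansion of the moments}\label{moments}

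Fix $N\ge2$. Constants may depend on $N$ and $H$.

\subsection{Sub- and supersolutions near the maximizer}
We follow the solution of \eqref{Z} in a moving frame. Put
$\bar Z_t=Z_t(\cdot+a_t)$ and write
\[
\bar Z=zf,\qquad z=\la g,\bar Z\ra,\qquad f=g+\phi,\qquad\phi\in X_0 .
\]
We let the frame solve the differential equation $\dot a_t=b(\phi_t)$, as long as
$\phi$ stays in a bounded set. The translated noise is again a cylindrical Brownian
motion, and we still call it $W$. So $\bar Z$ solves \eqref{Z} with the extra drift
$b\bar Z'$, where $b=b(\phi)$. Let
\[
\Sigma h=f\,\Gamma h-\la gf,h\ra_\cH f .
\]
This is a Hilbert--Schmidt operator from $\cH$ to $X_0$, polynomial in $\phi$. From
$Lg=0$ and It\^o's formula,
\begin{align*}
d\log|z|&=\big(\mu-\la g^2,gf\ra_\cH+b^2-\tfrac\ep2\|gf\|_\cH^2\big)dt
+\sqrt\ep\,\la gf,dW\ra,\\
d\phi&=\big(-L\phi+bf'-b^2f-\Sigma(g^2+\ep gf)\big)dt+\sqrt\ep\,\Sigma\,dW .
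\end{align*}
For a function $F$ of $\bar Z$, define $\cG F$ by requiring that $e^{pF}$ have drift
$p\,e^{pF}\cG F$. For $F=\log|z|+S(\phi)$, completing the square gives
\begin{equation}\label{G}
\begin{split}
\cG F={}&e_0+b^2+\nabla S[-L\phi+bf'-b^2f]
+\tfrac12\|g\phi+\Sigma^*\nabla S\|_\cH^2\\
&+\tfrac\ep2\big\{\Tr(\Sigma^*\nabla^2S\,\Sigma)-2\nabla S[\Sigma(gf)]
-\|gf\|_\cH^2\big\}.
\end{split}
\end{equation}

We now say for which $S$ this is valid. Let $\cR$ be the span of the functions
$r(\phi,\dots,\phi)$, where $r$ is a multilinear form that is bounded when at most
two of its arguments are measured in $\cV$ and the others in $X$. Call a continuous
polynomial $S$ on $X_0$ \emph{admissible} if $\nabla S(\phi)[A\phi]$ agrees on
$\HH^{5/4}$ with an element of $\cR$. This is equivalent to the same condition on
$\nabla S(\phi)[L\phi]$, because $A+L$ maps $\cV$ to $X$. For admissible $S$,
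formula \eqref{G} is obtained by applying It\^o's formula to
$S(e^{-\eta L}\phi_t)$ and letting $\eta\to0$. By \eqref{HS}, each homogeneous part
of $\Sigma$ and of $bf'$ has at most one argument measured in $\cV$. Hence all
terms of \eqref{G} lie in $\cR$.

Sums and products of admissible polynomials are admissible. So are $\|\phi\|_X^2$
and, by \eqref{riccati}, $\la\phi,P\phi\ra$. If $R\in\cR$ is homogeneous of positive
degree, Lemma \ref{ricc}(ii) shows that
\begin{equation}\label{cohom}
\mathcal IR(\phi)=\int_0^\infty R(e^{tA}\phi)\,dt
\quad\text{is admissible, with}\quad \nabla(\mathcal IR)[A\phi]=-R .
\end{equation}
In particular $Y$ is admissible and $\nabla Y[A\phi]=-\|\phi\|_\cV^2$.

All functions $e^{pF}$ used below are at most $C_p\|Z\|_X^p$ where they are used. We
may thus stop when $\|Z\|_X$ leaves $[1/n,n]$ and then let $n\to\infty$. We do this
without further mention.

\begin{lemma}\label{local}
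There are numbers $e_1,e_2,\dots$, independent of $N$, with the following property.
Let $\Lambda=\sum_{j<N}e_j\ep^j$. There are $r_0,C>0$ and admissible $S^\pm$,
polynomial in $\ep$, such that $F^\pm=\log|z|+S^\pm$ satisfy
\[
\pm(\cG F^\pm-\Lambda)\le C\ep^N,\qquad|S^\pm|\le C(\ep+\|\phi\|_X^2),\qquad
S^+-S^-\ge C^{-1}\|\phi\|_X^{2N}
\]
whenever $\phi\in\cV$, $\|\phi\|_X\le r_0$ and $\ep\le r_0^2$.
\end{lemma}

\begin{proof}
Give $\phi$ weight $1$ and $\ep$ weight $2$. Let $\Sigma_0$ be the value of $\Sigma$
at $\phi=0$, so that $\Sigma_0\Sigma_0^*=K$. Start with
$S=\frac12\la\phi,P\phi\ra$. Then \eqref{G} has no term of weight $1$. Its part of
weight $2$ is
\[
b^2+\la P\phi,-L\phi+bg'\ra+\tfrac12\|g(1+P)\phi\|_\cH^2
+\tfrac\ep2\big(\Tr(PK)-\|g^2\|_\cH^2\big).
\]
By Lemma \ref{ricc}(i) this equals $\ep e_1$, where $e_1=\frac12\Tr(PK)-e_0/H$.

Suppose that $S-\frac12\la\phi,P\phi\ra$ contains only terms of weight at least $3$.
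Adding to $S$ an admissible term $\Theta$ of weight $n\ge3$ changes \eqref{G} by
\begin{equation}\label{lin}
\nabla\Theta[A\phi]+\tfrac\ep2\Tr(\Sigma_0^*\nabla^2\Theta\,\Sigma_0)
+(\text{terms of weight}>n).
\end{equation}
The trace has weight $n$ but lower degree in $\phi$. By \eqref{cohom}, we can cancel
a term $\ep^jR$ of \eqref{G} with positive degree in $\phi$ by adding
$\ep^j\mathcal IR$ to $S$. We do so in order of increasing weight and, for a given
weight, of decreasing degree. The terms of degree zero remain, and they define the
$e_j\ep^j$. Stop after weight $2N$, call the result $S_N$, and set
\[
S^\pm=S_N\pm(\ep+Y)^N .
\]
Let $\vartheta=\ep+\|\phi\|_X^2\le1$. A term $\ep^jR$, with $R\in\cR$ and total
weight greater than $2N$, is $O(\vartheta^{N-1/2}(\ep+\|\phi\|_\cV^2))$. So
\eqref{lin} gives
\[
\pm(\cG F^\pm-\Lambda)\le-N(\ep+Y)^{N-1}\|\phi\|_\cV^2+C\ep\vartheta^{N-1}
+C\vartheta^{N-1/2}\|\phi\|_\cV^2 .
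\]
For small $\vartheta$ this is at most $\vartheta^{N-1}(C\ep-c\|\phi\|_X^2)$, hence at
most $C\ep^N$. The other two bounds are immediate.
\end{proof}

Write $\Lambda^\pm=\Lambda\pm(C+1)\ep^N$, with $C$ as in the lemma.

\begin{lemma}\label{lower}
Let $Z_0=g$, $a_0=0$ and $\sigma\le r_0$. Let $\zeta$ be the first time at which
$\|\phi\|_X=\sigma$. As $\ep\to0$ and $T\ep^N\to0$,
\[
\liminf e^{-\Lambda T}\big\|z_T\mathbf 1_{\{\zeta>T\}}\big\|_{L^p}
\ge e^{-C\sigma^2}.
\]
\end{lemma}

\begin{proof}
Let $M^\pm_t=\exp p(F^\pm(\bar Z_t)-\Lambda^\pm t)$. Up to time $\zeta$, the process
$M^+$ is a supermartingale and $M^-$ is a submartingale. Both start from
$1+o(1)$. On $\{\zeta\le T\}$ we have
$M^-_\zeta\le\exp(-p[\sigma^{2N}/C-o(1)])M^+_\zeta$. Therefore
$\E[M_T^-;\zeta>T]\ge1-o(1)$. Now use $|S^-|\le C(\ep+\sigma^2)$.
\end{proof}

\subsection{A global upper bound}
For $k\ge1$ let $\chi$ be the Fourier multiplier $(1+\xi^2/k^2)^{-3/8}$. The norm
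$|Z|_k=\|\chi Z\|_2$ is translation invariant and equivalent to that of $X$, and
$\|Z\|_X\le|Z|_k\le\|Z\|_2$. Put
\[
F_k=\log|Z|_k,\qquad h=\chi Z/|Z|_k,\qquad w=(\chi^{-1}h)(\chi h).
\]
We always take $k$ large first, and then $\ep$ small depending on $k$. With or
without the moving frame, It\^o's formula, \eqref{HS}, \eqref{GN} and Lemma
\ref{comm} give
\begin{equation}\label{Fk}
\cG F_k\le-\tfrac12\|h'\|_2^2+\tfrac12\|w\|_\cH^2+C_k\ep\|h\|_{\HH^1}^2
\le\cJ(h)+Ck^{-1/8}\|h\|_{\HH^1}^2 .
\end{equation}
For small $\sigma$, let $\cT_\sigma$ be the set of $Z\ne0$ for which $h$ is within
$L^2$ distance $\sigma$ of $\{\pm g_a\}$. We have
$\|\chi^{-1}h\mp g_a\|_X\le\|h\mp\chi g_a\|_2$. So for $k\ge k(\sigma)$, by
\eqref{coer},
\begin{equation}\label{tube}
\begin{aligned}
Z\in\cT_\sigma&\ \Longrightarrow\
\big\|Z/|Z|_k\mp g_a\big\|_X\le2\sigma\ \text{ for some $a$ and some sign},\\
Z\notin\cT_\sigma&\ \Longrightarrow\ \cG F_k\le e_0-c(\sigma).
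\end{aligned}
\end{equation}

The next lemma improves \eqref{Fk} in the direction of the translations. Write
$\omega=\|\phi\|_X^2$.

\begin{lemma}\label{star}
There are $r\le r_0$ and $\alpha,c,C>0$, independent of $k$, such that in the moving
frame $F_k^*=F_k+\alpha\omega^2$ satisfies, for $\|\phi\|_X\le r$,
\[
\cG F_k^*\le e_0-c\,\omega^2-c\,d(h)^2\|h\|_{\HH^1}^2+Ck^{-1/8}\|h\|_{\HH^1}^2 .
\]
\end{lemma}

\begin{proof}
Take $\alpha\le1$. As $\|f\|_\cV\le C_k\|h\|_{\HH^1}$, It\^o's formula gives
$\cG F_k^*\le\cG F_k+2\alpha\omega\Delta+C_k\ep\|h\|_{\HH^1}^2$, where
\[
\Delta=\nabla\omega\big[-L\phi+bf'-b^2f+\Sigma(w-g^2)\big]
+\alpha\omega\|\Sigma^*\nabla\omega\|_\cH^2 .
\]
Since $\|w\|_\cH\le C\|h\|_{\HH^1}$, for small $r$ we have
\begin{equation}\label{crude}
\Delta\le-\|\phi\|_\cV^2+C\|f\|_\cV\|h\|_{\HH^1}+Cr^4\|f\|_\cV^2
\le C\|h\|_{\HH^1}^2 .
\end{equation}

We next evaluate $\Delta$, which is a continuous polynomial in
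$(f,w)\in\cV\times\cH$, at $f=f_a:=g_a/\la g,g_a\ra$ and $w=g_a^2$. The equation of
$g_a$ gives $-L\phi+\Sigma(g_a^2-g^2)=0$, and $bf'-b^2f=b\,\partial_af_a$. Also
$b=-a\|g'\|_2^2+O(a^2)$ and $\omega=a^2\|g'\|_X^2+O(a^3)$. So for small $a$,
\[
\Delta=b\,\partial_a\omega+O(a^4)\le-c\,\omega .
\]
If $r$ is small, this covers all $a$ with $\|f_a-g\|_X\le2r$. Indeed $f_a\to g$ in
$X$ forces $g_a\to g$ in $X$, and hence $a\to0$. Fix such an $r$.

Suppose that $d(h)$ is small and $k$ is large. Then $\chi^{-1}h$ is close in $\cV$
to some $\pm g_a$, and
$|\la g,\chi^{-1}h\ra|=\|\chi^{-1}h\|_X/\|f\|_X\ge c$. By Lemma \ref{comm},
$\|f-f_a\|_\cV+\|w-g_a^2\|_\cH\le C(d(h)+k^{-1/8})$. Using this when $d(h)$ is small
and \eqref{crude} otherwise, we get in all cases
\[
\Delta\le-c\,\omega+C(d(h)+k^{-1/8})\|h\|_{\HH^1}^2 .
\]
Now use \eqref{Fk} and \eqref{coer}. For small $\alpha$, the cross term
$2C\alpha\omega\,d(h)\|h\|_{\HH^1}^2$ is absorbed by $-2c\alpha\omega^2$ and
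$-c\,d(h)^2\|h\|_{\HH^1}^2$. Here we use that $\|h\|_{\HH^1}$ is bounded when
$d(h)<1$.
\end{proof}

\begin{proposition}\label{upper}
Let $\beta>0$. If $k$ is large and then $\ep$ is small, then for all $Z_0\in X$ and
all bounded stopping times $\zeta$,
\[
\big\|e^{-\Lambda^+\zeta}|Z_\zeta|_k\big\|_{L^p}\le e^{3\beta}|Z_0|_k .
\]
\end{proposition}

\begin{proof}
We may assume $3\beta\le\alpha r^4$. By \eqref{tube}, every element of $\cT_\sigma$
has a translate in $\mathcal U=\cT_\sigma\cap\{\|\phi\|_X\le C_1\sigma\}$, for a
fixed $C_1$. On $\mathcal U$ we have
$|z|/|Z|_k=\|\chi^{-1}h\|_X/\|f\|_X=1+O(\sigma)$. Choose $\sigma$ so small that
$C_1\sigma<r/2$ and that $F^+$ and $F_k^*$ are within $\beta/4$ of $F_k$ on
$\mathcal U$. On the ball $\|\phi\|_X\le r$ put
\[
\Psi=e^{p(F^++\beta)}+e^{pF_k^*}.
\]
Outside $\mathcal U$, Lemma \ref{star} gives $\cG F_k^*\le\Lambda$. On $\mathcal U$
it gives $\cG F_k^*\le\Lambda+1$, and there
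$e^{pF_k^*}\le e^{-p\beta/2}\Psi\le\ep^N\Psi$. Together with Lemma \ref{local}, this
shows that the drift of $\Psi$ is at most $p\Lambda^+\Psi$ in the whole ball.
Moreover $\Psi\ge|Z|_k^p$ in the ball, and
\begin{equation}\label{switch}
\Psi\le e^{3p\beta}|Z|_k^p\ \text{ on }\mathcal U,\qquad
\Psi\ge e^{3p\beta}|Z|_k^p\ \text{ when }\|\phi\|_X=r .
\end{equation}

Define a process $\Upsilon$ as follows. Until $Z$ hits $\cT_\sigma$, let
$\Upsilon=e^{3p\beta}|Z|_k^p$. At that time choose the frame so that
$\bar Z\in\mathcal U$, let it move by $\dot a=b(\phi)$, and put
$\Upsilon=\Psi(\bar Z)$ until $\|\phi\|_X=r$. Then repeat. The switching times do
not accumulate, because $Z$ is continuous in $X$ and the frame has bounded speed.
By \eqref{switch}, $\Upsilon$ can only jump down. By \eqref{tube} and the drift
bound for $\Psi$, the process $e^{-p\Lambda^+t}\Upsilon_t$ is therefore a
nonnegative supermartingale. Since $\Upsilon\ge|Z|_k^p$, optional stopping
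completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{mom}}
Let $\cN_t(Z)=\|\cM_t(Z)\|_{L^p}$. This is a translation invariant seminorm on $X$,
nondecreasing in $t$. Lemma \ref{fixed} gives $\cN_1(Z)\le C\|Z\|_X$. By the Markov
property, $\|\cM_T-\cM_\zeta\|_{L^p}=\|\cN_{T-\zeta}(Z_\zeta)\|_{L^p}$ for stopping
times $\zeta\le T$. Sum over unit time intervals and apply Proposition \ref{upper}
with one fixed choice of $\beta$ and $k$. As $\Lambda\to e_0>0$, we obtain for small
$\ep$
\begin{equation}\label{apriori}
\cN_t(Z)\le C_0e^{\Lambda t}\|Z\|_X,\qquad t\le\ep^{-N}.
\end{equation}

\textit{Step 1: The two boundary constants.} Define
\[
\Iin(t)=\sup_ve^{-e_0t-\|v\|^2/2}\|y_t^v(\delta_0)\|_2,\qquad
\Iout(t)=\sup_ve^{-e_0t-\|v\|^2/2}\int_\R y_t^v(g)\,dx .
\]
With $h_t=y_t/\|y_t\|_2$ we have
\begin{equation}\label{energy}
\frac d{dt}\log\|y_t\|_2=\la h_t^2,v_t\ra_\cH-\tfrac12\|h_t'\|_2^2
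\le\cJ(h_t)+\tfrac12\|v_t\|_\cH^2 .
\end{equation}
So $\Iin(t)$ is nonincreasing. It is finite for $t>0$, by Cauchy--Schwarz and the
fact that $\E\|Z_t\|_2^2<\infty$ for almost every $t$. The constant control $v=g^2$
gives $y_t=e^{t(\mu-L)}y_0$, and hence $\Iin(t)\ge g(0)$. Using this control on an
initial time interval shows that $\Iout(t)$ is nondecreasing. By Lemma
\ref{fixed},
\begin{equation}\label{out}
\Iout(t)-Ce^{-e_0t}\le\lim_{\ep\to0}e^{-\Lambda t}\cN_t(g)\le\Iout(t).
\end{equation}
So $\Iout(t)$ is bounded, by \eqref{apriori}. Let $\Iin,\Iout\in(0,\infty)$ be the
limits as $t\to\infty$. We shall prove that
\begin{equation}\label{goal}
e^{-\Lambda T}\cN_T(\delta_0)\to\Iin\Iout
\qquad\text{as }\ep\to0,\ T\to\infty,\ T\ep^N\to0 .
\end{equation}
By scaling and \eqref{dual}, with $T=tp^{1/H}$, this is Theorem \ref{mom} with
$\kappa=\log(\Iin\Iout)$. Formula \eqref{kappa} then follows from Lemma
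\ref{fixed}, by letting $T\to\infty$ sufficiently slowly.

\textit{Step 2: Upper bound.} Fix $\sigma$ and $t_1$. Take $k$ so large that
\eqref{tube} holds and Proposition \ref{upper} holds with $\beta=\sigma$. Then fix
$\tau$. Let $\zeta$ be the first time in $[T-2\tau,T-\tau]$ at which
$Z\in\cT_\sigma$, with $\zeta=T-\tau$ if there is none. By \eqref{apriori},
$\|\cM_\zeta\|_{L^p}\le Ce^{\Lambda(T-\tau)}$. We estimate $\cN_{T-\zeta}(Z_\zeta)$
on two events.

On the event that there is no such time, \eqref{tube} lets us replace the growth
rate of $|Z|_k$ by $e_0-c(\sigma)$ during $[T-2\tau,T-\tau]$. By Proposition
\ref{upper} and \eqref{apriori}, this event contributes at most
$C_ke^{\Lambda T-c(\sigma)\tau}$ to the $L^p$ norm.

The upper bound in \eqref{out} is uniform for $t\le2\tau$, by monotonicity in $t$.
So on the other event, \eqref{tube} and \eqref{apriori} give
\[
\cN_{T-\zeta}(Z_\zeta)\le|Z_\zeta|_k\,e^{\Lambda(T-\zeta)}
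\big(\Iout+2C_0\sigma+o(1)\big).
\]
Proposition \ref{upper}, applied from time $t_1$, and Lemma \ref{fixed} give
\[
\big\|e^{-\Lambda\zeta}|Z_\zeta|_k\big\|_{L^p}
\le e^{3\sigma-e_0t_1+o(1)}\big\||Z_{t_1}|_k\big\|_{L^p}
\le e^{3\sigma}\Iin(t_1)+o(1).
\]
The upper limit in \eqref{goal} is therefore at most
\[
e^{3\sigma}\Iin(t_1)(\Iout+2C_0\sigma)+Ce^{-e_0\tau}+C_ke^{-c(\sigma)\tau}.
\]
Let $\tau\to\infty$, then $t_1\to\infty$ and $\sigma\to0$.

\textit{Step 3: Lower bound from $g$.} Start from $Z_0=g$. Then
$\cN_T(g)\ge\|\cN_\tau(Z_{T-\tau})\|_{L^p}-\cN_{T-\tau}(g)$. On the event of Lemma
\ref{lower}, taken at time $T-\tau$, we have
\[
\cN_\tau(Z_{T-\tau})\ge|z_{T-\tau}|\big(\cN_\tau(g)-C_0\sigma e^{\Lambda\tau}\big).
\]
Use that lemma, \eqref{apriori} and \eqref{out}, and let $\sigma\to0$ and
$\tau\to\infty$. This gives
\begin{equation}\label{fromg}
\liminf e^{-\Lambda T}\cN_T(g)\ge\Iout .
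\end{equation}

\textit{Step 4: Lower bound from $\delta_0$.} Fix a small $\sigma$ and a large
$t_1$. Choose $v$ within $\sigma$ of optimal for $\Iin(2t_1)$, and put
$y=y^v(\delta_0)$. By \eqref{energy}, the function
\[
\iota(t)=\|y_t\|_2\exp\Big(-e_0t-\frac12\int_0^t\|v_r\|_\cH^2dr\Big)
\]
satisfies $(\log\iota)'\le\cJ(h_t)-e_0\le0$. On $[t_1,2t_1]$ it lies between
$\Iin-\sigma$ and $\Iin(1)$. By \eqref{coer}, if $t_1$ is large then
$d(h_t)\le\sigma$ at some $t\in[t_1,2t_1]$. Fix this $t$ and set $v=0$ after it.

We have $\|\mathcal X_v\|_{L^{p/(p-1)}}=e^{\|v\|^2/2+o(1)}$. H\"older's and Jensen's
inequalities give
\begin{align*}
e^{\|v\|^2/2+o(1)}\|\cN_{T-t}(Z_t)\|_{L^p}
&\ge\E[\mathcal X_v\,\cN_{T-t}(Z_t)]\ge\cN_{T-t}(y_t)\\
&\ge\|y_t\|_2\big(\cN_{T-t}(g)-C_0\sigma e^{\Lambda(T-t)}\big).
\end{align*}
Also $\cN_T(\delta_0)\ge\|\cN_{T-t}(Z_t)\|_{L^p}-\cN_t(\delta_0)$, and the last term
stays bounded. By \eqref{fromg}, the lower limit in \eqref{goal} is at least
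$(\Iin-\sigma)(\Iout-C_0\sigma)$. Letting $\sigma\to0$ proves \eqref{goal}. \qed

\section{Proof of Theorem \ref{main}}\label{space}

Write $\ell=\log R$. All estimates in this section are uniform for
$c\ell^{\delta-1/H}\le t\le C\ell^{1-\delta}$, with arbitrary fixed $c,C>0$, as
$\ell\to\infty$. Put $T=tq^{1/H}$ and $\delta'=\delta H/(1+H)$. Then
\[
Tq=H\ell/e_0,\qquad c'\ell^{\delta'}\le q,T\le C'\ell,\qquad Tq^{-N}\to0 .
\]
Let $\Phi(p)=t\sum_{j<N}e_jp^{1/H-j}+\kappa$. By Theorem \ref{mom},
$\log\|u(t,0)\|_{L^p}=\Phi(p)+o(1)$ uniformly for $p\in[q/2,4q]$. Define
\[
m=m(t,\ell)=\min_{q/2\le p\le2q}\{\Phi(p)+\ell/p\}.
\]
The minimum is attained at a point $p_*\sim q$. Substituting $p=qx$ and using the
definition of the $a_j$, we find
\[
m=t\sum_{j<N}a_jq^{1/H-j}+\kappa+O(Tq^{-N}).
\]
The value of $m$ changes by $o(1)$ if $\ell$ changes by $O(\log\ell)$, or if $t$
changes by $\ell^{-5}$. We must show that $\log\max_{|x|\le R}u(t,x)=m+o(1)$ almost
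surely, uniformly in $t$.

\subsection{The lower bound by localization}
Let $W_n$ be the convolution of $W$ in space with a smooth probability density
supported in $[-\frac1n,\frac1n]$. Let $\gamma_n$ be its spatial covariance. The
corresponding solution is
\begin{equation}\label{FK}
u_n(t,x)=\E^\beta\exp\Big(\int_0^t\dot W_n(r,x+\beta_{t-r})\,dr
-\tfrac12\gamma_n(0)t\Big).
\end{equation}
By dominated convergence in the chaos expansion, $u_n(t,x)\to u(t,x)$ in $L^2$.

\begin{lemma}\label{tail}
For each $\eta>0$ and all large $\ell$,
$\PP(\log u(t,0)>m-\eta)\ge e^{-\ell}/\ell$.
\end{lemma}

\begin{proof}
Condition \eqref{FK} on finitely many Gaussian coordinates of $W$. The result is a
log-convex function of these coordinates. Ehrhard's inequality \cite{Eh} implies
that a convex function of a Gaussian vector has the law of $\psi(U)$, where $U$ is
standard normal and $\psi$ is convex and nondecreasing; see \cite{PV}. Quantile
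functions converge under convergence in law, so $\log u(t,0)$ also has this form.
Here $\psi$ is finite, since it is convex and $\E u(t,0)=1$.

In the rest of the proof, $\theta$ denotes a positive quantity that tends to zero.
Markov's inequality gives $e^{p\psi(x)}\PP(U>x)\le\E u(t,0)^p$. Hence, for any fixed
$C$,
\begin{equation}\label{psi1}
\psi(x)\le\Phi(p)+\frac{x^2}{2p}+\theta,\qquad |x|\le C\sqrt\ell,\quad
p\in[q/2,2q].
\end{equation}
We have $p_*\Phi(2p_*)=O(\ell)$. By Cauchy--Schwarz, the event $|U|>C\sqrt\ell$
contributes at most $1$ to $\E e^{p_*\psi(U)}$ if $C$ is large. So there is
$x_*\in[0,C\sqrt\ell]$ with
\begin{equation}\label{psi2}
\psi(x_*)\ge\Phi(p_*)+\frac{x_*^2}{2p_*}-\theta .
\end{equation}
As a function of $1/p$, the quantity $\Phi$ has derivative $-\ell$ at $1/p_*$ and
second derivative $O(Tq^2)$. Compare \eqref{psi2} with \eqref{psi1} at
$1/p=1/p_*\pm q^{-1}\sqrt{\theta/T}$. This gives
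$|x_*^2-2\ell|\le Cq\sqrt{\theta T}$. With $y=\sqrt{2\ell}$, it follows that
$(x_*-y)^2\le C\theta q$. By convexity, \eqref{psi1} and \eqref{psi2},
\[
\psi(y)\ge2\psi(x_*)-\psi(2x_*-y)
\ge\Phi(p_*)+\frac\ell{p_*}-\frac{(x_*-y)^2}{p_*}-3\theta\ge m-C\theta .
\]
Finally $\PP(U>y)\ge e^{-\ell}/\ell$ for large $\ell$.
\end{proof}

\begin{proposition}\label{low}
For each $\eta>0$ there is $c>0$ such that, for large $\ell$,
\[
\PP\Big(\max_{0\le x\le e^\ell}u(t,x)<e^{m-5\eta}\Big)\le e^{-c\ell^2}.
\]
\end{proposition}

\begin{proof}
We use a decomposition of the covariance into scales, as for instance in \cite{HS}.
Take a nonzero real $\varphi\in C_c^\infty(-\frac12,\frac12)$ with $\int\varphi=0$.
Then
\[
|\xi|^{2s}=C\int_0^\infty|\hat\varphi(r\xi)|^2r^{-1-2s}dr .
\]
Splitting the integral at $\rho=\ell^3$ represents $W$ as a sum $W^1+W^2$ of
independent noises. The spatial covariance of $W^1$ is supported in
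$[-\rho,\rho]$. That of $W^2$ is a function bounded by $C/\rho$.

Let $u_n^1$ be given by \eqref{FK} with $W^1$ in place of $W$. Let
$\bar u_n\le u_n^1$ be obtained from $u_n^1$ by keeping only the paths with
$\sup_{[0,t]}|\beta|\le\rho$. Then $\E(u_n^1-\bar u_n)\le4e^{-\rho^2/2t}$.

Given $W^1$, the ratio $u_n/u_n^1$ is an average over paths of lognormal variables.
These have mean one, and their logarithms have variance at most $Ct/\rho$. By
Jensen's inequality, $\E(u_n/u_n^1)^{\pm j}\le e^{Cj^2t/\rho}$ for $j\ge1$. Take
$j=c\eta\rho/t$ and recall that $\rho/t\ge\ell^2$. We find that at each point $x$,
uniformly in $n$,
\begin{equation}\label{compare}
e^{-\eta}\bar u_n\le u_n\le e^\eta(\bar u_n+1)
\quad\text{with probability at least }1-e^{-c\ell^2}.
\end{equation}

The interval $[0,e^\ell]$ contains at least $e^\ell/(6\ell^3)$ points $x_i=5\rho i$,
and the variables $\bar u_n(t,x_i)$ are i.i.d. Apply Lemma \ref{tail} with
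$\ell-6\log\ell$ in place of $\ell$. It gives
$\PP(u(t,0)>e^{m-2\eta})\ge\ell^5e^{-\ell}$. Since $m\to\infty$, \eqref{compare}
shows that $\PP(\bar u_n(t,0)>e^{m-4\eta})\ge\frac12\ell^5e^{-\ell}$ for large $n$.
By independence and \eqref{compare} again,
\[
\PP\Big(\max_iu_n(t,x_i)<e^{m-5\eta}\Big)\le e^{-\ell^2/12}+e^\ell e^{-c\ell^2}.
\]
Let $n\to\infty$.
\end{proof}

\subsection{The upper bound and the conclusion}

\begin{lemma}\label{osc}
There is a constant $\gamma\ge5$ such that, for large $\ell$, every square
$\mathcal Q=[t,t+\ell^{-\gamma}]\times[x,x+\ell^{-\gamma}]$ satisfies
\[
\Big\|\sup_{\mathcal Q}|u-u(t,x)|\Big\|_{L^{p_*}}\le e^{\Phi(p_*)}/\ell .
\]
\end{lemma}

\begin{proof}
Let $p=p_*=1/\ep$, $T'\le\ep^{-N}$ and $\tau\le1$. Reverse the noise at time
$T'+\tau$, and let $Z_0=\delta_x$. By \eqref{dual},
\[
u^\ep(T'+\tau,x)-u^\ep(T',x')=\cM_\tau(\delta_x)+\cM'_{T'}(Z_\tau-\delta_{x'}),
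\]
where $\cM'$ uses the reversed noise after time $\tau$. For $\ep=1$, both
$\E\cM_\tau(\delta_x)^2$ and $\E\|Z_\tau-\E Z_\tau\|_X^2$ are at most
\[
C\,\E\int_0^\tau\|Z_r\|_{\HH^s}^2dr\le C\tau^{1/4-s},
\]
by \eqref{HS} and interpolation between $X$ and $\cV$. Also
$\|\E Z_\tau-\delta_{x'}\|_X\le C(\tau^{1/8}+|x-x'|^{1/4})$. Lemma \ref{fixed} and
\eqref{apriori} now give, for $|x-x'|\le1$ and with $C,c>0$ independent of $p$,
\[
\|u^\ep(T'+\tau,x)-u^\ep(T',x')\|_{L^p}\le Ce^{\Lambda T'}(\tau+|x-x'|)^c .
\]
After rescaling, $\mathcal Q$ has diameter at most $C\ell^{1/H-\gamma}$, and
$\Lambda T'=\Phi(p)+O(1)$ on it. Dyadic chaining, whose constant is uniform for
$p\ge4/c$, gives the claim for $\gamma$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a small $\eta>0$ and let $\ell$ run through the integers. Cover
\[
[\tfrac12\ell^{\delta-1/H},2\ell^{1-\delta}]\times[-e^{\ell+1},e^{\ell+1}]
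\]
by a grid of squares as in Lemma \ref{osc}. There are at most $\ell^C$ grid times
and $\ell^Ce^\ell$ squares. Consider a square with lower corner $(t,x)$, and recall
that $p_*(m-\Phi(p_*))=\ell$. By stationarity, Markov's inequality and Lemma
\ref{osc},
\[
\PP\big(u(t,x)>e^{m+\eta}\big)
+\PP\Big(\sup_{\mathcal Q}|u-u(t,x)|>\eta e^{m-5\eta}\Big)
\le2e^{-\ell-\eta p_*/2}
\]
for large $\ell$. Since $p_*\ge c\ell^{\delta'}$, these probabilities are summable
over all squares and all $\ell$. The probabilities in Proposition \ref{low} are
summable over all grid times and all $\ell$.

By the Borel--Cantelli lemma, almost surely none of these events occurs for large
$\ell$. In that case let $R\in[e^\ell,e^{\ell+1}]$, let $t'$ be in the range of (ii),
and let $t$ be the last grid time not exceeding $t'$. Then
\[
(1-2\eta)e^{m(t,\ell)-5\eta}\le\max_{|x|\le R}u(t',x)
\le(1+\eta)e^{m(t,\ell)+\eta}.
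\]
Since $m(t,\ell)=m(t',\log R)+o(1)$ uniformly and $\eta$ is arbitrary, (ii) follows.
For fixed $t$ the terms with $j\ge4$ tend to zero, because $H>\frac14$. This gives
(i).
\end{proof}

\section{Appendix}

\begin{lemma}\label{comm}
Let $\chi$ be the multiplier $(1+\xi^2/k^2)^{-3/8}$, with $k\ge1$, and let
$\|h\|_2=1$. Then
\[
\|\chi^{-1}h-h\|_\cV+\|(\chi^{-1}h)(\chi h)-h^2\|_\cH\le Ck^{-1/8}\|h\|_{\HH^1}.
\]
\end{lemma}

\begin{proof}
We have $0\le\chi^{-1}-1\le(|\xi|/k)^{3/4}$ and $0\le1-\chi\le(|\xi|/k)^{1/8}$.
Therefore
\[
\|\chi^{-1}h-h\|_\cV\le k^{-3/4}\|h\|_{\HH^1},\qquad
\|h-\chi h\|_{\HH^{5/8}}\le k^{-1/8}\|h\|_{\HH^{3/4}} .
\]
Also $\|\chi h\|_{\HH^{5/8}}\le k^{5/8}$. Apply \eqref{prod} to both terms of
$(\chi^{-1}h-h)\chi h+h(\chi h-h)$, and use
$\|h\|_{\HH^{1/4}}\|h\|_{\HH^{3/4}}\le\|h\|_{\HH^1}$.
\end{proof}

\end{document}
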